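# Large spin bootstrap at all twists in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the contribution of a crossed channel primary of any dimension and spin to the anomalous dimensions and OPE coefficients of the double trace operators $O_{n,\ell}$, for every $n$ and in every spacetime dimension. The answer is a single Mellin–Barnes integral whose integrand is built from gamma functions and terminating ${}_4F_3$ series. It is exact in spin, needs no recursion in $n$, and gives each large spin coefficient as a finite sum. We prove that the large spin series for the anomalous dimensions is Borel summable to this answer, and we find its Stieltjes weight function. When the exchanged dimension exceeds $d/2$, the large order growth of the series is controlled by the shadow of the exchanged operator. This corrects a proposed universal formula.

## 1 Introduction and summary of results

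Crossing symmetry forces the OPE of a scalar $\phi$ with itself to contain towers of operators $O_{n,\ell}\sim\phi\,\partial^\ell\Box^n\phi$, whose twists approach $2\Delta_\phi+2n$ at large spin [2]. Each crossed channel primary corrects these twists by a series in inverse conformal spin [3]. Dey, Ghosh and Sinha [1] found every coefficient of this series for $n=0$. For $n>0$ they obtained a recursion and asked for a direct formula. They also proposed, on partly numerical grounds, a universal large order behaviour, and asked for the weight function that resums the series.

The Lorentzian inversion formula [4] has since extended the $n=0$ results to finite spin in any dimension [5, 6, 7]. All $n$ are known in $d=2,4$, where the blocks factorize [8]. In general $d$ the following is available for $n>0$.

- The leading large spin term was found in [9].
- Sleight and Taronna [6] reduced *scalar* exchange to $2n+1$ Wilson functions, by projecting out the lower twists.
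- Li [10] gave lightcone expansions of the blocks, which can be inverted order by order.
- Chen and Kyono [11] wrote the crossing kernel as a double infinite sum of Kampé de Fériet functions.
- Zhou [12] found a Casimir recursion in $n$. Loganayagam and Wadhwa [13] recently used it to obtain general spin exchange through $n=3$.

To our knowledge, no closed formula covers all $n$, all exchanged spins and all $d$. We derive one here.

Let the exchanged operator have dimension $\Delta'$, spin $\ell'$, twist $\tau'$ and squared OPE coefficient $C'$. We use
$$
\begin{gathered}
\nu=\tfrac d2-1,\qquad \chi=\Delta_\phi-\nu,\qquad \bar h=\Delta_\phi+n+\ell,\qquad J^2=\bar h(\bar h-1),\\
h'=\tfrac{\tau'}2,\qquad \bar h'=h'+\ell',\qquad H'=h'-\nu,\qquad \eta=\Delta'-\tfrac d2=H'+\bar h'-1 .
\end{gathered}\tag{1.1}
$$
Our main result is that the inversion formula assigns to this exchange the anomalous dimension
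$$
\boxed{\;\gamma_n=-\mathcal A\,\frac{\Gamma(\bar h-\Delta_\phi+1)}{\Gamma(\bar h+\Delta_\phi-1)}\int_{-i\infty}^{i\infty}\!\frac{dt}{2\pi i}\,
\frac{\Gamma(H'-t)\Gamma(\bar h+\chi-1-t)\Gamma(t)\Gamma(t+\nu)\Gamma^2(t+1-\chi)}{\Gamma(t+\bar h')\,\Gamma(t+\bar h-\chi+1)}\,R_n(t)\;}\tag{1.2}
$$
The poles of the first two gamma functions in the integrand lie to the right of the contour, and all other poles lie to the left. Here
$$
\mathcal A=\frac{2C'\,\Gamma^2(\Delta_\phi)\sin^2\pi(h'-\Delta_\phi)\,\Gamma(2\bar h')\,\Gamma(1+\eta)}{\pi^2\,\Gamma^3(\bar h')\,\Gamma(H')},\tag{1.3}
$$
and $R_n$ is the rational function
$$
R_n(t)=\frac1{f_n}\sum_{m=0}^n\frac{(-n)_m(2\chi+n-1)_m(1-\bar h')_m(H')_m(t+\nu)_m}{m!^2\,(\chi)_m^2\,(t)_m}\;\Pi(t,-m)\,E_{n,m}(t),\tag{1.4}
$$
with
$$
\Pi(t,b)=\frac{(h'-t)_{\ell'}(h'-b)_{\ell'}}{(\nu)_{\ell'}}\;{}_4F_3\!\left[\begin{matrix}-\ell',\ \Delta'-1,\ H'-t,\ H'-b\\ 2H',\ h'-t,\ h'-b\end{matrix};1\right],\tag{1.5}
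$$
$$
E_{n,m}(t)={}_4F_3\!\left[\begin{matrix}\nu,\ 1-\nu,\ m-n,\ t+2-2\chi-n\\ \bar h+1-\chi-n,\ 2-\chi-n-\bar h,\ t+m+1\end{matrix};1\right],\qquad
f_n=\frac{(\bar h+1-\Delta_\phi-n)_n(\bar h+\Delta_\phi-1)_n}{(\bar h+1-\chi-n)_n(\bar h+\chi-1)_n}.\tag{1.6}
$$
The symmetric polynomial $\Pi$ plays the role that the Mack polynomial plays in [1]. The OPE coefficients are given by (3.9).

At large spin we write
$$
\gamma_n\sim J^{-\tau'}\sum_{k\ge0}\gamma_n^{(k)}J^{-2k}.\tag{1.7}
$$
The coefficients are the finite sums (3.13). We show that this series is Borel summable to (1.2) and that, as $k\to\infty$,
$$
(-1)^{k-1}\gamma_n^{(k)}=\Big(\tfrac2\pi\Lambda\,\gamma_n^{(0)}+O(\tfrac1k)\Big)\frac{\Gamma(2k)}{(2\pi)^{2k}}+\Big(\mathcal B_n+O(\tfrac1k)\Big)\frac{\Gamma(2k+2\eta)}{(2\pi)^{2k+2\eta}}.\tag{1.8}
$$
The constants are given in (4.8) and (4.9). Equation (1.8) holds for non-integer $\eta$. For positive integer $\eta$ it holds with the first term omitted. Whenever the amplitude of the dominant term is nonzero, it follows that
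$$
\sqrt{\big|\gamma_n^{(k+1)}/\gamma_n^{(k)}\big|}=\frac k\pi+\frac1{4\pi}+\frac{\max(\Delta'-d/2,\,0)}{\pi}+o(1).\tag{1.9}
$$
This proves the slope $1/\pi$ observed in [1, 3] and extends it to all $n$. The intercept $1/4\pi$ proposed in [1] is correct for $\Delta'<d/2$ and fails for $\Delta'>d/2$.

The method is to expand the blocks in two-variable Jack functions, as Dolan and Osborn did [14], but in the variable $x=z/(1-z)$ and with complex labels. Crossing maps such a function to another one, and each can be inverted in closed form.

Section 2 sets up this expansion and section 3 derives the explicit expressions. Section 4 treats the large order behaviour, and section 5 lists what remains open. The appendices contain the hypergeometric identities and the estimates.

## 2 Conformal blocks in Mellin space

### 2.1 Conventions and inputs

We work at generic $\nu,\Delta_\phi,\tau'$, that is, off the locally finite set of hyperplanes on which a factor below is singular or two series of poles collide. The identities we obtain are meromorphic in these parameters, so special values are reached as limits. Appendix C does the same for the estimates.

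Put $x=z/(1-z)$ and $\bar x=\bar z/(1-\bar z)$. Label blocks by $(h,\bar h)=(\tau/2,\tau/2+\ell)$ and write $H=h-\nu$. The Casimir operator is
$$
D=x^2\partial_x(1+x)\partial_x+\bar x^2\partial_{\bar x}(1+\bar x)\partial_{\bar x}+\frac{2\nu x\bar x}{x-\bar x}\big[(1+x)\partial_x-(1+\bar x)\partial_{\bar x}\big].\tag{2.1}
$$
We use three standard facts.

- **(i)** For generic weights, $G_{h,\bar h}(x,\bar x)$ is the unique eigenfunction of $D$ of the form $x^h\bar x^{\bar h}$ times a power series in $x/\bar x$ and $\bar x$ starting with 1. Physical blocks are obtained by making the spin an integer at generic $\nu$ [4, 14].
- **(ii)** In $G_{h,\bar h}=\sum_Nx^{h+N}g_N(\bar x)$, each $g_N$ is a linear combination of the collinear blocks $k_{\bar h+j}(\bar x)$ with $|j|\le N$. Here $k_h(x)=x^h\,{}_2F_1(h,h;2h;-x)$ [4, 15].
- **(iii)** For integer spin, the crossed block $G_{h',\bar h'}(1/\bar x,1/x)$ equals $\bar x^{-h'}(G_1\log x+G_2)$. The functions $G_{1,2}$ are analytic in $(x,1/\bar x)$ near $x=0$, $0\le1/\bar x<\infty$. This can be read from the Appell function representation in [11].

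The inversion formula [4] is
$$
c^t(h,\bar h)=\frac\kappa2\int_{0<x<\bar x}\!dx\,d\bar x\;\mu\;G_{2\nu+1-h,\bar h}\;\mathrm{dDisc}\,\mathcal G,\qquad
\mu=\frac{(1-x/\bar x)^{2\nu}}{x^{2\nu+2}\,\bar x^2},\tag{2.2}
$$
with $\kappa=\Gamma^4(\bar h)/\big(2\pi^2\Gamma(2\bar h-1)\Gamma(2\bar h)\big)$. We insert
$$
\mathcal G=(x\bar x)^{\Delta_\phi}\big[1+C'G_{h',\bar h'}(1/\bar x,1/x)\big].
$$
The double discontinuity multiplies the two terms by $2\sin^2\pi\Delta_\phi$ and $2\sin^2\pi(h'-\Delta_\phi)$ respectively.

The poles in twist come from small $x$. For a series $f=\sum_Nx^{a+N}f^{(N)}(\bar x)$ define
$$
\langle f\rangle_h=\text{coefficient of }x^{-1}\text{ in }\int_0^\infty d\bar x\;\mu\;G_{2\nu+1-h,\bar h}\;f .\tag{2.3}
$$
The integrand is expanded in $x$ at fixed $\bar x$, and divergent $\bar x$ integrals are defined by analytic continuation, as usual. The $x$ integral then produces poles $\langle f\rangle_{a+n}/(a+n-h)$. Logarithms are handled by differentiating in $a$. Near $h=\Delta_\phi+n$ we therefore have
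$$
2c^t\simeq\frac{A_n+V_n}{\Delta_\phi+n-h}-\frac{U_n}{(\Delta_\phi+n-h)^2},\tag{2.4}
$$
where $A_n$ comes from the identity and $U_n,V_n$ come from the exchange. We want
$$
\gamma_n=2U_n/A_n,\qquad \delta C_n=V_n/A_n.\tag{2.5}
$$
To first order in $C'$, the twist is $2\Delta_\phi+2n+\gamma_n$ and the squared OPE coefficient at even spin is $2A_n(1+\delta C_n)+\partial_{\bar h}(A_n\gamma_n)$. For $n=0$ this is the convention for $\delta C$ used in [1, 3].

### 2.2 Expansion in Jack functions

For complex $a,b$ put $\alpha=a-\nu$ and $\delta=b-\alpha$, and define
$$
P_{a,b}(x,\bar x)=x^a\bar x^b\sum_{k\ge0}\pi_k(\delta)\Big(\frac x{\bar x}\Big)^k,\qquad\pi_k(\delta)=\frac{(\nu)_k(\nu-\delta)_k}{k!\,(1-\delta)_k}.\tag{2.6}
$$
When $b-a$ is a non-negative integer these are Jack polynomials times a power of $x\bar x$. In general they are Harish-Chandra series of the kind used in [16]. With $w(\delta)=1+\frac{\nu(1-\nu)}{\delta(\delta-1)}$, they obey
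$$
\begin{aligned}
DP_{a,b}&=\big[a(a-1-2\nu)+b(b-1)\big]P_{a,b}+b^2P_{a,b+1}+\alpha^2w(\delta)P_{a+1,b},\\
(x+\bar x)P_{a,b}&=P_{a,b+1}+w(\delta)P_{a+1,b}.
\end{aligned}\tag{2.7}
$$
For integer $b-a\ge0$ these are the relations of [14], because (2.1) is the usual Casimir with $z\to-x$. Each order in $x/\bar x$ is rational in $b-a$, so they hold in general.

Introduce
$$
F_{H,\bar h}(\alpha,b)={}_4F_3\!\left[\begin{matrix}\nu,\ 1-\nu,\ H-\alpha,\ H+b\\1+H-\bar h,\ H+\bar h,\ 1+b-\alpha\end{matrix};1\right].\tag{2.8}
$$
We only need it for $\alpha-H=0,1,2,\dots$, where it terminates. Then
$$
G_{h,\bar h}=\sum_{q,r\ge0}\frac{(-1)^{q+r}(H)_q^2(\bar h)_r^2}{q!\,r!\,(2H)_q(2\bar h)_r}\,F_{H,\bar h}(H+q,\bar h+r)\,P_{h+q,\bar h+r}.\tag{2.9}
$$
This is a form of the Dolan–Osborn expansion. To verify it, note that by (2.7) the Casimir equation for (2.9) is
$$
(\alpha-H)(\alpha+H-1)\big[F(\alpha,b)-w(\delta+1)F(\alpha-1,b)\big]+(b-\bar h)(b+\bar h-1)\big[F(\alpha,b)-F(\alpha,b-1)\big]=0 .\tag{2.10}
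$$
We prove (2.10) in appendix A. Fact (i) then gives (2.9).

### 2.3 The Mellin transform

The Mellin transform of a collinear block is
$$
\mathfrak m_{\bar h}(b)=\int_0^\infty d\bar x\,\bar x^{-b-1}k_{\bar h}(\bar x)=\frac{\Gamma(2\bar h)\,\Gamma^2(b)\,\Gamma(\bar h-b)}{\Gamma^2(\bar h)\,\Gamma(\bar h+b)}.
$$
Define
$$
M_q^{H,\bar h}(b)=\frac{(-1)^q(H)_q^2}{q!\,(2H)_q}\;\mathfrak m_{\bar h}(b)\;F_{H,\bar h}(H+q,b).\tag{2.11}
$$
We claim that the Mellin transform of $g_N$ is
$$
\hat g_N(b)=\sum_{q+k=N}M_q^{H,\bar h}(b+k)\;\pi_k(b+k-H-q).\tag{2.12}
$$
Both sides are $\mathfrak m_{\bar h}(b)$ times a rational function of $b$. For the left side this follows from (ii), and for the right side it is manifest. At each pole $b=\bar h+r$, both sides have residue equal to minus the coefficient of $\bar x^{\bar h+r}$ in $g_N$. For the right side this is (2.9). The two rational functions thus agree at infinitely many points, so they are equal.

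## 3 Explicit expressions

### 3.1 $s$ channel

We first invert one Jack function. Write $(1-\xi)^{2\nu}\sum_k\pi_k(\delta)\xi^k=\sum_j\tilde\pi_j(\delta)\xi^j$. Appendix A proves the orthogonality relation
$$
\sum_{j+k=M}\tilde\pi_j(\delta)\,\pi_k(2M-\delta)=\delta_{M,0}.\tag{3.1}
$$
Take $h=a+n$, so that $H=\alpha+n$. The block in (2.3) has shifted weight $1-H$. By (2.12),
$$
\langle P_{a,b}\rangle_{a+n}=\sum_{N+j=n}\tilde\pi_j(\delta)\,\hat g_N(1-b+j)
=\sum_{M=0}^nM^{1-H,\bar h}_{n-M}(1-b+M)\sum_{j+k=M}\tilde\pi_j(\delta)\,\pi_k(2M-\delta).
$$
Only $M=0$ survives, which leaves
$$
\langle P_{a,b}\rangle_{a+n}=\frac{(\alpha)_n^2}{n!\,(2\alpha+n-1)_n}\;\mathfrak m_{\bar h}(1-b)\;{}_4F_3\!\left[\begin{matrix}\nu,\ 1-\nu,\ -n,\ 2-H-b\\ \bar h+1-H,\ 2-H-\bar h,\ 1+\alpha-b\end{matrix};1\right].\tag{3.2}
$$
This formula replaces the order by order subtraction of descendants of lower twist operators.

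The identity operator contributes $(x\bar x)^{\Delta_\phi}=P_{\Delta_\phi,\Delta_\phi}$. For it, the ${}_4F_3$ is $E_{n,0}(-\nu)$. This reduces to a balanced ${}_3F_2$, which Saalschütz's theorem sums to $f_n$. Hence
$$
A_n=\frac{\Gamma^2(\bar h)}{\Gamma(2\bar h-1)}\,\frac{\Gamma(\bar h+\Delta_\phi-1)}{\Gamma^2(\Delta_\phi)\Gamma(\bar h-\Delta_\phi+1)}\,\frac{(\chi)_n^2}{n!\,(2\chi+n-1)_n}\,f_n .\tag{3.3}
$$
As a first check, $2A_n$ is the mean field coefficient of [17] for all $n$ and $d$.

### 3.2 $t$ channel

Now apply (2.12) to the exchanged block. By (ii), the expansion of $g_N(1/x)$ at small $x$ is the sum of the residues of $\hat g_N(b)\,x^{-b}$ at $b=0,-1,\dots$. For generic $h'$, the only singularities of the individual terms of (2.12) at integer $b$ come from $\Gamma^2(b+k)$.

The definition (2.6) gives the crossing property $P_{a,b}(1/\bar x,1/x)=P_{-b,-a}(x,\bar x)$. By (iii) we may reorder the double expansion, and so
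$$
G_{h',\bar h'}(1/\bar x,1/x)=\sum_{m\ge0}\operatorname*{Res}_{b=-m}\sum_{q\ge0}M_q^{H',\bar h'}(b)\,P_{-b,-h'-q}(x,\bar x).\tag{3.4}
$$
At each order in $x$, the sum over $q$ converges for $\bar x>1$. We need all $\bar x>0$, so we turn the sum into an integral. Set
$$
\Omega(t,b)=\frac{\Gamma(2\bar h')\Gamma(H'+\bar h')}{\Gamma^2(\bar h')\Gamma^2(H')}\;\omega(t)\,\omega(b)\,\Pi(t,b)\,\frac{\Gamma(\nu+t-b)}{\Gamma(t-b)},\qquad\omega(t)=\frac{\Gamma^2(t)\Gamma(H'-t)}{\Gamma(\bar h'+t)}.\tag{3.5}
$$
Appendix B shows that $-\operatorname{Res}_{t=H'+q}\Omega(t,b)=M_q^{H',\bar h'}(b)$. Therefore, order by order in $x$,
$$
G_{h',\bar h'}(1/\bar x,1/x)=\sum_{m\ge0}\operatorname*{Res}_{b=-m}\int_{-i\infty}^{i\infty}\frac{dt}{2\pi i}\;\Omega(t,b)\,P_{-b,-\nu-t}(x,\bar x),\tag{3.6}
$$
where only the poles $t=H'+q$ lie to the right of the contour. For $\bar x>1$, closing the contour gives (3.4). The integrand decays as $e^{-\pi|\mathrm{Im}\,t|}$ times a power, so the integral is analytic for all $\bar x>0$. By (iii) the left side is analytic there too, which proves (3.6).

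### 3.3 Anomalous dimensions and OPE coefficients

Suppose first that $H'>\max(0,\chi-1)$ and that $\bar h$ is large. The contour can then be a straight line with $\max(0,\chi-1)<\mathrm{Re}\,t<H'$. On this line the $\bar x$ and $t$ integrals converge absolutely and can be exchanged. Other parameter values follow by continuation.

Write $b=-\sigma$ with $\sigma=m+\epsilon$. Since $\Gamma^2(-\sigma)=\epsilon^{-2}\,\Gamma^{-2}(1+\sigma)\,(1+O(\epsilon^2))$, the residue at $b=-m$ acts as $-\partial_\epsilon$ at $\epsilon=0$.

After multiplication by $(x\bar x)^{\Delta_\phi}$, the function to invert is $P_{\Delta_\phi+\sigma,\chi-t}$. It contributes to the pole at $h=\Delta_\phi+n+\epsilon$ only if $m\le n$. Its contribution is (3.2) with $n\to n-m$, $\alpha=\chi+\sigma$ and $b=\chi-t$.

We now divide by (3.3) and collect factors. Define
$$
\mathfrak u_m(\epsilon)=\frac{n!\,(2\chi+n-1)_n\,(\chi+\sigma)^2_{n-m}}{(\chi)_n^2\,(n-m)!\,(2\chi+2\sigma+n-m-1)_{n-m}}\;\frac{\Gamma(\bar h')}{\Gamma^2(1+\sigma)\,\Gamma(\bar h'-\sigma)},\tag{3.7}
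$$
$$
\begin{aligned}
R_n^\epsilon(t)&=\frac1{f_n}\sum_{m=0}^n\mathfrak u_m(\epsilon)\,\frac{(H')_\sigma(t+\nu)_\sigma}{(t)_\sigma}\,\Pi(t,-\sigma)\,E^\epsilon_{n,m}(t),\\
E^\epsilon_{n,m}(t)&={}_4F_3\!\left[\begin{matrix}\nu,\ 1-\nu,\ m-n,\ t+2-2\chi-n-\epsilon\\ \bar h+1-\chi-n-\epsilon,\ 2-\chi-n-\bar h-\epsilon,\ t+m+1+\epsilon\end{matrix};1\right],
\end{aligned}\tag{3.8}
$$
where $(a)_\sigma=\Gamma(a+\sigma)/\Gamma(a)$. Let $Y_n(\epsilon)$ be the right side of (1.2) with $R_n$ replaced by $R_n^\epsilon$. The polar part of $2c^t$ due to the exchange is then that of
$$
\partial_\epsilon\left[\frac{A_nY_n(\epsilon)/2}{\Delta_\phi+n+\epsilon-h}\right]_{\epsilon=0}.
$$
Comparing with (2.4) gives
$$
\boxed{\;\gamma_n=Y_n(0),\qquad\delta C_n=\tfrac12Y_n'(0)\;}\tag{3.9}
$$
Finally,
$$
\mathfrak u_m(0)=\frac{(-n)_m(2\chi+n-1)_m(1-\bar h')_m}{m!^2\,(\chi)_m^2},
$$
so $R^0_n=R_n$. This proves (1.2).

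In $d=2,4$ we have $\nu(1-\nu)=0$, so $E_{n,m}=1$. This is how the simplicity of those two dimensions appears in our formula.

### 3.4 All orders in inverse conformal spin

By appendix C, the large spin expansion is the sum of the residues at $t=H'+q$. Using (2.11) for these residues,
$$
\begin{aligned}
Y_n(\epsilon)\sim-\frac{2C'\Gamma^2(\Delta_\phi)\Gamma(2\bar h')}{\Gamma^2(\bar h')\,f_n}&\sum_{q\ge0}\frac{(-1)^q(H')_q^2}{q!\,(2H')_q\,\Gamma^2(\Delta_\phi-h'-q)}\,\frac{\Gamma(\bar h-\Delta_\phi+1)\,\Gamma(\bar h+\Delta_\phi-1-h'-q)}{\Gamma(\bar h+\Delta_\phi-1)\,\Gamma(\bar h-\Delta_\phi+1+h'+q)}\\
&\times\sum_{m=0}^n\mathfrak u_m(\epsilon)\,(\bar h')_\sigma\,F_{H',\bar h'}(H'+q,-\sigma)\,E^\epsilon_{n,m}(H'+q).
\end{aligned}\tag{3.10}
$$
As in [1], we expand the gamma functions using Fields' formula [18]. In terms of Nørlund polynomials,
$$
\frac{\Gamma(\bar h+c)}{\Gamma(\bar h-c)}\sim\sum_{k\ge0}\beta_k(c)J^{2c-2k},\qquad\beta_k(c)=\sum_{j=0}^k\binom{2c}{2j}\binom{c-j}{k-j}4^{j-k}B^{(2c+1)}_{2j}\big(c+\tfrac12\big).\tag{3.11}
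$$
The remaining spin dependence is rational in $J^2$. For the $k$-th term of $E_{n,m}/f_n$ it is $(-1)^k$ times
$$
\frac{\prod_{j=0}^{n-k-1}\big[J^2-(\chi+j)(\chi+j-1)\big]}{\prod_{j=0}^{n-1}\big[J^2-(\Delta_\phi+j)(\Delta_\phi+j-1)\big]}\equiv\sum_{i\ge0}\rho_{k,i}\,J^{-2k-2i}.\tag{3.12}
$$
Collecting powers of $J$, we obtain
$$
\begin{aligned}
\gamma_n^{(i)}=-\frac{2C'\Gamma^2(\Delta_\phi)\Gamma(2\bar h')}{\Gamma^2(\bar h')}&\sum_{m=0}^n\mathfrak u_m(0)(\bar h')_m\sum_{\substack{q+k+j_1+j_2+j_3=i\\k\le n-m}}\frac{(-1)^{q+k}(H')_q^2\,F_{H',\bar h'}(H'+q,-m)}{q!\,(2H')_q\,\Gamma^2(\Delta_\phi-h'-q)}\\
&\times\frac{(\nu)_k(1-\nu)_k(m-n)_k(H'+q+2-2\chi-n)_k}{k!\,(H'+q+m+1)_k}\;\rho_{k,j_1}\,\beta_{j_2}(1-\Delta_\phi)\,\beta_{j_3}(\Delta_\phi-1-h'-q).
\end{aligned}\tag{3.13}
$$
The coefficients of $\delta C_n$ follow in the same way from the $\epsilon$ derivative of (3.10). The leading term of (3.13) is a Wilson polynomial:
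$$
\gamma_n^{(0)}=-\frac{2C'\Gamma^2(\Delta_\phi)\Gamma(2\bar h')}{\Gamma^2(\bar h')\Gamma^2(\Delta_\phi-h')}\,p_n(\bar h'),\qquad p_n(c)={}_4F_3\!\left[\begin{matrix}-n,\ 2\chi+n-1,\ c,\ 1-c\\1,\ \chi,\ \chi\end{matrix};1\right].\tag{3.14}
$$
As a second check, take $n=\ell'=0$ and put $c=\Delta_\phi-1$. We get
$$
\begin{aligned}
\gamma_0^{(1)}&=\frac{h'}{2h'-\nu}\Big[h'c(c-\nu)+\tfrac13\big(\nu-2h'+2\nu h'^2-h'^3\big)\Big]\gamma_0^{(0)},\\
\delta C_0^{(1)}&=\big(\psi(h')+\gamma_E\big)\gamma_0^{(1)}+\frac{\nu\,(c-h')^2}{2(2h'-\nu)}\,\gamma_0^{(0)} .
\end{aligned}
$$
Both agree with the expressions in [1].

### 3.5 Conserved currents

Conserved currents have $H'=0$. Move the contour in (1.2) past $t=H'$ and then let $H'\to0$. The remaining integral drops out, because $\mathcal A=O(H')$ while $(H')_m\Pi(t,-m)$ stays finite by (B.1). So the $q=0$ term of (3.10) is exact for $\gamma_n$:
$$
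\gamma_n=-\frac{2C'\,\Gamma^2(\Delta_\phi)\,\Gamma(2\bar h')}{\Gamma^2(\chi)\,\Gamma^2(\bar h')\,(\ell+1)_\nu\,(\ell+2n+2\Delta_\phi-1-\nu)_\nu}\sum_{m=0}^n\mathfrak u_m(0)\,(\bar h')_m\,E_{n,m}(0).\tag{3.15}
$$
For $\ell'=2$, this gives the analytic in spin binding energies from graviton exchange in any $\mathrm{AdS}_{d+1}$ as a finite sum.

It also provides a third check, which tests all $n$ and $d$. As $\Delta_\phi\to\infty$, only $m=0$ survives, and the dependence on $(n,\ell)$ becomes
$$
\frac1{(\ell+1)_\nu}\;{}_3F_2\!\left[\begin{matrix}\nu,\ 1-\nu,\ -n\\ \ell+\nu+1,\ 1\end{matrix};1\right].
$$
This is the expectation value of $r^{2-d}$ in the state $(n,\ell)$ of the $d$-dimensional harmonic oscillator. It is the expected Newtonian limit [13, 19].

### 3.6 Unequal external dimensions

The same derivation covers $\langle\phi_1\phi_2\phi_2\phi_1\rangle$, with an operator exchanged between the pairs $\phi_1\phi_1$ and $\phi_2\phi_2$. Put $\Delta_\phi=\frac12(\Delta_1+\Delta_2)$ and $\zeta=\frac12(\Delta_2-\Delta_1)$.

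The inversion measure has an extra factor $[(1-z)(1-\bar z)]^{2\zeta}$. Absorb half of it into the correlator and half into the kernel block. The correlator and $\mu$ then take the form used above, while the kernel's Casimir becomes $D-\zeta^2(x+\bar x)$. By (2.7), this only replaces $b^2$ and $\alpha^2$ by $b^2-\zeta^2$ and $\alpha^2-\zeta^2$. Each squared Pochhammer symbol or gamma function in (2.9) and (2.11) splits into two factors shifted by $\pm\zeta$, and (2.10) is unchanged. The squared sines from the double discontinuity split in the same way.

Hence (1.2), (3.9) and (3.13) continue to hold under one rule: *replace each squared factor that depends on $\Delta_\phi$ by the product of its values at $\Delta_1$ and $\Delta_2$.*

## 4 Large order asymptotics and analyticity in spin

We return to identical scalars, so $\ell'$ is even, and we abbreviate $s(x)=\sin\pi x$. The growth of $\gamma_n^{(k)}$ is governed by the failure of $J^{\tau'}\gamma_n$ to be invariant under $\bar h\to1-\bar h$. We compute this failure exactly, using the classical method of bilateral sums [20].

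### 4.1 A convergent series

Put $(e_1,e_2,e_3,e_4)=(H',\,1-\bar h',\,\chi-1+\bar h,\,\chi-\bar h)$ and
$$
T(t)=\frac{\Gamma(t)\Gamma(t+\nu)\Gamma^2(t+1-\chi)}{\prod_{i=1}^4\Gamma(1+t-e_i)}\,R_n(t),\qquad S(t)=\sum_{q\in\mathbb Z}T(t+q).\tag{4.1}
$$
Both functions are invariant under $\bar h\to1-\bar h$. We have $R_n=O(t^{\ell'})$ and $\sum_ie_i=2\chi-\nu-\ell'$. Stirling's formula and the reflection formula therefore give $T=O(|t|^{-2})$ in all directions, away from the poles. So $S$ converges, has period 1, and vanishes as $\mathrm{Im}\,t\to\pm\infty$. In $S(e_i)$ only the terms with $q\ge0$ are nonzero.

Closing the contour on the poles at $e_i+q$ and $e_j+q$ gives
$$
I_{ij}\equiv\int\frac{dt}{2\pi i}\,\frac{\pi^2\,T(t)}{s(e_i-t)\,s(e_j-t)}=\pi\,\frac{S(e_i)-S(e_j)}{s(e_j-e_i)}.\tag{4.2}
$$
The integral in (1.2) is $I_{13}$, so (4.2) writes $\gamma_n$ as the difference of two convergent series. The reflection $\bar h\to1-\bar h$ turns $I_{13}$ into $I_{14}$.

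Let $\tilde\gamma_n$ denote (1.2) with $I_{13}$ replaced by $I_{23}$. By appendix C it behaves as $J^{-\tau'+2\eta}$. Since $\tau'-2\eta=d-\Delta'-\ell'$ is the twist of the shadow operator, we call $\tilde\gamma_n$ the shadow contribution.

### 4.2 A reflection formula

For $n>0$, the function $T$ has double poles at non-positive integers. We first show that they cancel in $S$. By (2.6), the combination $\frac{\Gamma(\nu+t-b)}{\Gamma(t-b)}P_{-b,-\nu-t}$ at $(t,b)=(-j,-m)$ equals
$$
\Phi_{j,m}=\frac{m-j}{\Gamma(\nu)}\sum_{N\ge\max(j,m)}\frac{\Gamma(\nu+N-m)\,\Gamma(\nu+N-j)}{(N-m)!\,(N-j)!}\;x^N\bar x^{\,j+m-N-\nu}.
$$
This is antisymmetric in $j$ and $m$. Let $\omega_j$ be the coefficient of the double pole of $\omega$ at $-j$. By (3.5) and (3.6), the coefficient of the double pole of $S$ at the integers is proportional to
$$
\sum_{j,m=0}^n\omega_j\,\omega_m\,\Pi(-j,-m)\,\big\langle(x\bar x)^{\Delta_\phi}\Phi_{j,m}\big\rangle_{\Delta_\phi+n}.
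$$
This sum vanishes because $\Pi$ is symmetric.

It follows that $L(t)S(t)$ is entire, where $L(t)=s(t)\,s(t+\nu)\,s^2(t-\chi)$. The periodic function $L(t)/\prod_is(t-e_i)$ tends to 1 at both $\pm i\infty$. Integrate it around a period strip, once alone and once multiplied by $S$. This gives
$$
\sum_iv_i=0,\qquad\sum_iv_iS(e_i)=0,\qquad v_i=\frac{L(e_i)}{\prod_{j\ne i}s(e_i-e_j)}.\tag{4.3}
$$
Hence
$$
v_4\big(S(e_1)-S(e_4)\big)=(v_1+v_4)\big(S(e_1)-S(e_3)\big)+v_2\big(S(e_2)-S(e_3)\big).
$$
Restoring the prefactor of (1.2), we obtain the exact relation
$$
\gamma_n(1-\bar h)=\frac{s(\bar h-\Delta_\phi)}{s(\bar h+\Delta_\phi)}\left[\frac{s(e_3-e_1)}{s(e_4-e_1)}\Big(1+\frac{v_1}{v_4}\Big)\gamma_n(\bar h)+\frac{s(e_3-e_2)}{s(e_4-e_1)}\,\frac{v_2}{v_4}\,\tilde\gamma_n(\bar h)\right].\tag{4.4}
$$

### 4.3 The weight function and Borel summability

The half plane $\mathrm{Re}\,\bar h>\frac12$ corresponds to the $J^2$ plane cut along $J^2\le-\frac14$. By appendix C, for large enough $u_0$ the function $J^{\tau'}\gamma_n$ is holomorphic there for $|J^2|\ge u_0$. It is continuous up to the cut and tends uniformly to $\gamma_n^{(0)}$. Cauchy's theorem gives
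$$
J^{\tau'}\gamma_n=\mathcal E(J^2)+\int_{u_0}^\infty\frac{W(u)\,du}{u+J^2}.\tag{4.5}
$$
Here $\mathcal E$ is a power series in $1/J^2$ that converges for $|J^2|>u_0$. With $u=\lambda^2+\frac14$, the weight is
$$
W(u)=\frac{u^{h'}}{2\pi i}\Big[e^{-i\pi h'}\gamma_n(\tfrac12-i\lambda)-e^{i\pi h'}\gamma_n(\tfrac12+i\lambda)\Big].\tag{4.6}
$$
To find $W$ at large $u$, set $\bar h=\frac12+i\lambda$ and $Q=e^{-2\pi\lambda}$ in (4.4). The trigonometric factors are
$$
\begin{aligned}
\frac{s(\bar h-\Delta_\phi)}{s(\bar h+\Delta_\phi)}&=e^{2\pi i\Delta_\phi}\big(1-2iQ\,s(2\Delta_\phi)+O(Q^2)\big),\\
\frac{s(e_3-e_1)}{s(e_4-e_1)}&=e^{2\pi i(h'-\Delta_\phi)}\big(1+2iQ\,s(2\Delta_\phi-2h')+O(Q^2)\big),\\
\frac{s(e_3-e_2)}{s(e_4-e_1)}&=e^{2\pi i(h'-\Delta_\phi)-i\pi\eta}\big(1+O(Q)\big).
\end{aligned}
$$
Up to relative errors $O(Q)$, we also have $v_1=4QL(e_1)/s(\eta)$, $v_2=-4QL(e_2)/s(\eta)$ and $v_4=1/2i$. The terms of order $Q^0$ cancel in (4.6), which leaves
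$$
W(u)=\frac Q\pi\left[\big(\Lambda+O(Q)\big)J^{\tau'}\gamma_n-\Big(\frac{4L(e_2)}{s(\eta)}+O(Q)\Big)u^\eta\,J^{\tau'-2\eta}\tilde\gamma_n\right],\tag{4.7}
$$
where
$$
\Lambda=\sin2\pi(\Delta_\phi-h')-\sin2\pi\Delta_\phi+\frac{4\sin^2\pi(\Delta_\phi-h')\,\sin\pi H'\,\sin\pi h'}{\sin\pi\eta}.\tag{4.8}
$$
The limit of $J^{\tau'-2\eta}\tilde\gamma_n$ comes from the residue at $t=e_2$. It equals
$$
-\mathcal A\,\frac{\Gamma(e_2)\Gamma(e_2+\nu)\Gamma^2(e_2+1-\chi)}{\Gamma(1-\eta)}\,\lim_{J\to\infty}R_n(e_2),
$$
and the last factor is evaluated in (B.2). Applying the reflection formula, we find
$$
W(u)=Q\Big[\tfrac1\pi\Lambda\gamma_n^{(0)}+O(u^{-1})\Big]+Q\,u^\eta\Big[\tfrac12\mathcal B_n+O(u^{-1})\Big],
$$
with
$$
\mathcal B_n=\frac{16\,C'\,\Gamma^2(\Delta_\phi)\sin^2\pi(h'-\Delta_\phi)\,\Gamma(2\bar h')\,\Gamma(\eta)\,\Gamma(\eta+1)\,(\Delta'-1)_{\ell'}}{\Gamma^4(\bar h')\,\Gamma^2(H')\,\Gamma^2(\bar h'+\chi-1)\,(2H')_{\ell'}}\;p_n(H').\tag{4.9}
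$$
Both brackets have complete asymptotic expansions in $1/u$. There are three consequences.

**Large orders.** Expanding (4.5) gives
$$
\gamma_n^{(k)}=(-1)^{k-1}\int_{u_0}^\infty u^{k-1}W(u)\,du+O(u_0^k).
$$
Now $Q$ is $e^{-2\pi\sqrt u}$ times a series in $u^{-1/2}$ starting with 1, and $\int_0^\infty u^{p-1}e^{-2\pi\sqrt u}du=2\Gamma(2p)/(2\pi)^{2p}$. This proves (1.8). Each $O(1/k)$ there is a complete asymptotic series, so taking the ratio of successive coefficients gives (1.9).

**Borel summability.** By (4.5), the Borel transform $\sum_{k\ge1}\gamma_n^{(k)}\xi^{2k-1}/(2k-1)!$ is an entire function of exponential type at most $\sqrt{u_0}$, plus
$$
\int_{u_0}^\infty du\;W(u)\,\frac{\sin(\xi\sqrt u)}{\sqrt u}.
$$
This integral is holomorphic for $|\mathrm{Im}\,\xi|<2\pi$ and bounded on the real axis. Its Laplace transform is the integral in (4.5). So the Borel sum of (1.7) equals (1.2) for $J>\sqrt{u_0}$, with no exponentially small remainder.

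**Stieltjes property.** For real parameters with a nonzero dominant amplitude, $W$ has a fixed sign at large $u$. After enlarging $u_0$, (4.5) shows that the large spin series is, up to sign, a Stieltjes series plus a convergent one. In this sense (4.6) is the weight function sought in [1].

The exception noticed in [1] for twist two exchange in $d=4$ is also explained. For conserved currents in even $d$, (3.15) is rational in $J^2$, so the series converges.

## 5 Discussion

We have obtained the contribution of one crossed channel block to all double trace anomalous dimensions and OPE coefficients, in any dimension. For the anomalous dimensions we have also determined the summability and growth of the large spin series. Several questions lie outside these results.

- As in [1], we treat one exchange at a time. Infinite sums of exchanges need not commute with the small $z$ expansion [4, 15]. In a given theory, spins at or below the Regge intercept may also receive finite support terms, which inversion does not fix.
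- We proved the large order formula only for $\gamma_n$. Extending it to $\delta C_n$ requires the argument of section 4.2 at first order in $\epsilon$.
- We have not revisited the comparison with the Witten diagram basis made in [1].
- One loop calculations in AdS need the tree level $\gamma_n$ for all $n$. Formulas (1.2) and (3.15) supply their analytic in spin part in odd $d$, and in particular for $\mathrm{AdS}_4$.

## A Two identities

**Proof of (2.10).** Let $t_k$ be the $k$-th term of (2.8). Put $X=H-\alpha$, $Y=H+b$ and $N_k=(H+k)(H+k-1)-\bar h(\bar h-1)$. Then
$$
\frac{t_k(\alpha-1,b)}{t_k}=\frac{(X+k)(\delta+1)}{X(\delta+k+1)},\qquad\frac{t_k(\alpha,b-1)}{t_k}=\frac{(Y-1)(\delta+k)}{(Y+k-1)\,\delta},
$$
$$
\frac{t_{k+1}}{t_k}=\frac{(k+\nu)(k+1-\nu)(X+k)(Y+k)}{(k+1)\,N_{k+1}\,(\delta+k+1)}.
$$
The two prefactors in (2.10) can be written as
$$
(\alpha-H)(\alpha+H-1)=X(\delta+1-Y),\qquad(b-\bar h)(b+\bar h-1)=N_k+(\delta-X-k)(Y+k-1).
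$$
The left side of (2.10), applied to $t_k$, is therefore
$$
\frac{\delta+1-Y}{\delta}\left[\frac{kN_k}{Y+k-1}-\frac{(X+k)(k+\nu)(k+1-\nu)}{\delta+k+1}\right]t_k=\frac{\delta+1-Y}{\delta}\,(Z_k-Z_{k+1}),
$$
where $Z_k=kN_kt_k/(Y+k-1)$. Since $Z_0=0$ and the series terminates, the sum over $k$ vanishes.

**Proof of (3.1).** The case $M=0$ is immediate. By the hypergeometric equation, the function $\psi_\delta=\xi^{-\delta/2}(1-\xi)^\nu\,{}_2F_1(\nu,\nu-\delta;1-\delta;\xi)$ obeys
$$
\Big[\theta^2+\frac{\nu(1-\nu)\,\xi}{(1-\xi)^2}\Big]\psi_\delta=\frac{\delta^2}4\,\psi_\delta,\qquad\theta=\xi\partial_\xi .
$$
With $\delta'=2M-\delta$, this gives
$$
\theta\big(\psi_\delta\,\theta\psi_{\delta'}-\psi_{\delta'}\,\theta\psi_\delta\big)=M(M-\delta)\,\psi_\delta\psi_{\delta'}.
$$
The left side is $\theta$ applied to a Laurent series, so it has no constant term. The constant term of $\psi_\delta\psi_{\delta'}$ is the left side of (3.1), which thus vanishes for $M\ge1$.

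## B The polynomial $\Pi$

Whipple's transformation [21, Theorem 3.3.3] states that, if $A+B+C-N+1=D+E+F$, then
$$
{}_4F_3\!\left[\begin{matrix}-N,A,B,C\\D,E,F\end{matrix};1\right]=\frac{(E-A)_N(F-A)_N}{(E)_N(F)_N}\,{}_4F_3\!\left[\begin{matrix}-N,\ A,\ D-B,\ D-C\\D,\ A-E-N+1,\ A-F-N+1\end{matrix};1\right].
$$
Take $N=\ell'$, $A=H'-t$, $B=H'+b$ and $D=2H'$. This shows that (1.5) is equal to
$$
\Pi(t,b)=(\nu+t-b)_{\ell'}\;{}_4F_3\!\left[\begin{matrix}-\ell',\ H'-t,\ H'+b,\ 1-2\nu-\ell'\\2H',\ 1-\nu-\ell',\ 1-\nu-\ell'-t+b\end{matrix};1\right].\tag{B.1}
$$
Next apply the transformation to (2.8) with $N=q$, $A=H'+b$, $B=1-\nu$ and $D=1-\nu-\ell'$. The resulting ${}_4F_3$ is the one in (B.1) at $t=H'+q$, so
$$
F_{H',\bar h'}(H'+q,b)=\frac{(\bar h'-b)_q\,(2H')_q}{(H'+\bar h')_q\,(H'-b)_q}\;\frac{\Pi(H'+q,b)}{(h'+q-b)_{\ell'}}.
$$
On the other hand, (3.5) gives
$$
-\operatorname*{Res}_{t=H'+q}\Omega=\frac{(-1)^q(H')_q^2}{q!\,(H'+\bar h')_q}\;\mathfrak m_{\bar h'}(b)\;\frac{\Gamma(h'+q-b)}{\Gamma(\bar h'-b)\,(H'-b)_q}\;\Pi(H'+q,b).
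$$
By the previous equation this equals $M_q^{H',\bar h'}(b)$, as used in section 3.2.

At $t=e_2=1-\bar h'$ we have $h'-t=\Delta'-1$, so (1.5) reduces to a balanced ${}_3F_2$. Saalschütz's theorem gives $\Pi(e_2,b)=(\Delta'-1)_{\ell'}(H'+b)_{\ell'}/(2H')_{\ell'}$. We also have $(e_2+\nu)_m(H'-m)_{\ell'}=(H')_{\ell'}(1-H')_m$, and $E_{n,m},f_n\to1$ at large $J$. Hence
$$
\lim_{J\to\infty}R_n(e_2)=\frac{(H')_{\ell'}(\Delta'-1)_{\ell'}}{(2H')_{\ell'}}\;p_n(H').\tag{B.2}
$$

## C Estimates

**Large spin.** We show that the residues at $t=e_i+q$ give the asymptotic expansion of $I_{i3}$ for $i=1,2$, uniformly in $\mathrm{Re}\,\bar h\ge\frac12$. For large $|\bar h|$ in this half plane the contour is not pinched, so the integrals are holomorphic there.

Move the contour to $t=c+iy$ with $c$ large. Apart from the ratio $\Gamma(\bar h+\chi-1-t)/\Gamma(\bar h-\chi+1+t)$, the integrand is bounded by $e^{-2\pi|y|}$ times a power of $1+|y|$, uniformly in large $\bar h$.

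For $X\ge\frac12$ and real $Y$,
$$
|\mathrm{Im}\,\psi(X+iY)|=\sum_{k\ge0}\frac{|Y|}{(X+k)^2+Y^2}\le\frac\pi2 .
$$
Integrating this bound gives $|\Gamma(\bar h-iy)/\Gamma(\bar h+iy)|\le e^{\pi|y|}$. A bounded shift of the argument of a gamma function changes it by a power, away from its poles. Therefore, for some constants $K$ and $p$,
$$
\left|\frac{\Gamma(\bar h+\chi-1-t)}{\Gamma(\bar h-\chi+1+t)}\right|\le K\,|\bar h|^{2\mathrm{Re}\,\chi-2-2c}\,(1+|y|)^p\,e^{\pi|y|}.
$$
The integral along the line is thus $O(|\bar h|^{2\mathrm{Re}\,\chi-2-2c})$, and $c$ is arbitrary.

The poles $t=e_3+q$ can obstruct the shift only when $\mathrm{Re}\,\bar h$ is bounded. In that case the contour makes a detour of bounded length at $|y|\approx|\bar h|$, and the detour contributes an exponentially small amount. The same bounds hold for $R_n^\epsilon$ with $\epsilon$ in a small disc, so (3.10) may be differentiated in $\epsilon$.

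**Special parameter values.** All these estimates are uniform on compact sets of generic complex parameters. Consider a non-generic point at which $\gamma_n$ is holomorphic in the parameters, for instance one with even $d$. Choose a small complex disc through this point whose boundary is generic. The maximum principle carries each estimate from the boundary to the centre.

For non-integer $\eta$, this argument applies separately to the two terms of (4.7). The first is holomorphic in the parameters by inspection of (4.4), and the second is the difference between $W$ and the first.

For positive integer $\eta$, apply it instead to $W/(Qu^\eta)$ on a disc where $\mathrm{Re}\,\eta\ge\frac34$. This gives $W=Qu^\eta\big(\frac12\mathcal B_n+O(u^{-3/4})\big)$, which suffices for (1.8) without its first term and for (1.9).
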